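\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\He}{\operatorname{He}}
\title{Uniform estimates for the exponential moments of the argument of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the Riemann hypothesis, we estimate the mean value of $\exp(2k\Im\log\zeta(1/2+it))$ on $[T,T+H]$, uniformly for all real $k$ and all $3\le H\le T$. For $H=T$, its ratio to $(\log T)^{k^2}$ is $1+O(k^2+T^{-1/2})$ when $k$ is small, and at most
$$\exp\big((2\pi e^{-4}+o(1))\,e^{\pi|k|}/|k|\big)$$
when $|k|$ is large. It follows that Najnudel's bound $(\log T)^{k^2+\varepsilon}$ holds uniformly for $|k|\le\pi^{-1}\log\log\log T$, and, for fixed $k$, on intervals of length $T^{o(1)}$. We also show that in the unitary matrix model, the information we use does not allow either of the constants $\pi$ and $2\pi e^{-4}$ to be lowered.
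\end{abstract}

\section{Introduction}

Let $X(t)=\Im\log\zeta(1/2+it)$, the logarithm being continued horizontally from $+\infty$. This function measures the irregularity of the zeros of $\zeta$. Indeed, if $N(t)$ counts the zeros with ordinate in $(0,t]$ and $\vartheta$ is the Riemann--Siegel function, then
\begin{equation}\label{RvM}
\pi N(t)=\vartheta(t)+\pi+X(t)
\end{equation}
for $t>0$ different from the ordinates. We study the exponential moments
$$\nu_k(T)=\frac1T\int_0^T e^{2kX(t)}dt,\qquad \nu_k(T,H)=\frac1H\int_T^{T+H}e^{2kX(t)}dt,$$
where $k$ is real. The random matrix model of Keating and Snaith \cite{KS} leads to the conjecture
\begin{equation}\label{KSconj}
\nu_k(T)\sim a_k\,|G(1+ik)|^2(\log T)^{k^2},
\end{equation}
where $G$ is the Barnes function and $a_k$ is an Euler product. For small $k$, the predicted constant is $1+O(k^2)$.

Under the Riemann hypothesis, Najnudel \cite{Naj} proved that $\nu_k(T)\ll_{k,\varepsilon}(\log T)^{k^2+\varepsilon}$, the analogue of Soundararajan's bound \cite{Sound} for the moments of $|\zeta|$. Two-sided estimates of this accuracy are given by Wahl \cite{Wahl} and by Inoue and Li \cite{IL}. Inoue \cite{Inoue} then adapted the method of Harper \cite{Harper} and obtained
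\begin{equation}\label{inoue}
\nu_k(T,T)\ll \exp\big(e^{C|k|}\big)(\log T)^{k^2}
\end{equation}
for $T$ large in terms of $k$, with an unspecified constant $C$. Recently, Hughes \cite{Hughes} showed that $\nu_k(T,T)\asymp_k(\log T)^{k^2}$, and found the order of magnitude of the tails of $X$ up to any fixed multiple of $\log\log T$.

A proof of the Riemann hypothesis, checked in Lean, has now been announced: see \cite{Alp} for an exposition and \cite{Sch} for an independent audit. Like Hughes, we use it as a quoted result. A reader who prefers not to rely on it can read our statements on $\zeta$ as conditional, with the same hypothesis as in \cite{Naj} and \eqref{inoue}.

The order of magnitude for fixed $k$ is therefore known, and what remains is the factor in front of $(\log T)^{k^2}$. The size of this factor also decides how fast $k$ may grow, and how short the interval may be. Our main result estimates it with no restriction on $k$.

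\begin{theorem}\label{main}
Let $k\in\mathbb R$ and $3\le H\le T$. Define $\kappa$ and $\mathcal E$ by
$$\kappa=|k|\,\frac{\log T}{\log H},\qquad \nu_k(T,H)=(\log H)^{k^2}e^{\mathcal E}.$$
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$,
$$|\mathcal E|\le\Big(\frac{2\pi}{e^4}+\varepsilon\Big)\frac{e^{\pi\kappa}}{1+\kappa}+O_\varepsilon(1).$$
\item[(b)] If $\kappa\le1$, then $\mathcal E\ll\kappa^2+H^{-1/2}$, with an absolute constant.
\end{enumerate}
\end{theorem}

By dyadic decomposition, both estimates hold for $\nu_k(T)$, with $H=T$ and $\kappa=|k|$. The main point of (a) is the upper bound. Here are some consequences.

First, $\nu_k(T)=(\log T)^{k^2+o(1)}$ uniformly for $|k|\le\pi^{-1}\log\log\log T$. For fixed $k\neq0$, we also get $\nu_k(T,H)=(\log T)^{k^2+o(1)}$ as soon as
$$H\ge T^{\pi|k|/\log\log\log T}.$$
Next, (b) shows that \eqref{KSconj} is true whenever $k\to0$ as $T\to\infty$, however slowly. The term of order $k^2$ already involves the constant term in the second moment of $X$, which depends on the pair correlation of the zeros (Goldston \cite{Gol}). Finally, Markov's inequality with $e^{\pi k}=e^4\pi^{-3}V\log V$ gives
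$$\frac1T\operatorname{meas}\{0\le t\le T:\ |X(t)|\ge V\}\le\Big(\big((e/\pi)^3+o(1)\big)V\log V\Big)^{-2V/\pi}$$
for $V\ge\log\log T\,(\log\log\log T)^3$. This can be compared with the term $e^{-c_\varepsilon V\log V}$ in \cite{Naj}.

We do not prove \eqref{KSconj} for any fixed $k\ne0$, and our bound remains doubly exponential in $k$. There are two obstructions to improving (a).

The first one concerns pointwise bounds. By \eqref{RvM}, $X$ decreases by $O(1)$ at most on an interval of length $1/\log T$. Hence (a), with a constant $c$ instead of $\pi$ in the exponent and with $|k|=c^{-1}\log\log T$, would give $|X(t)|/\pi\le(c/2\pi+o(1))\log t/\log\log t$. For $c=\pi$ this is the bound of Goldston and Gonek \cite{GG}. Any $c<\pi/2$ would improve the bound of Carneiro, Chandee and Milinovich \cite{CCM}.

The second obstruction is more precise. Besides standard estimates on primes, our upper bound uses only the location of the zeros and the mean value theorem for Dirichlet polynomials. We show in Proposition \ref{sharp} that the matrix analogues of these two facts do not allow any reduction of $\pi$ or of $2\pi e^{-4}$.

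Several parts of the proof come from earlier work. The use of Beurling's extremal functions to bound $X$ is due to \cite{GG} and \cite{CCM}. The decomposition of the primes into blocks and the truncated exponentials come from \cite{Harper} and \cite{RS}. Mean values with rational frequencies, and Hoeffding's inequality under product weights, are used for this problem in \cite{Hughes}. We add two ingredients. The first is a modification of Beurling's majorant near the edge of its spectrum. The second is a tail estimate by products of Hermite polynomials, in the spirit of the Chebyshev--Markov inequalities, in which the available length is shared among the primes in a way which depends on $t$.

In Section 2, we bound $X$ by sums over primes. In Section 3, we estimate the tails of these sums and deduce the theorem. Section 4 deals with the matrix model.

\section{Bounds for $\Im\log\zeta$ in terms of sums over primes}

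We fix $\delta\in(0,1/10)$. In this section and the next one, implied constants depend at most on $\delta$. We write $\widehat F(u)=\int F(x)e^{-2\pi iux}dx$, and $\one_+$ denotes the indicator function of $(0,\infty)$. We begin with the profile which will be used at the edge of the spectrum.

\begin{proposition}\label{profile}
There is a real function $\eta$ of bounded variation, supported in some interval $[-a,a]$ and of integral zero, such that $\phi=\one_++\eta$ satisfies
$$\int_{\mathbb R}(\phi^2-\one_+)\le-1+\delta,\qquad \int_{\mathbb R}(\phi*\phi)(s)^2e^{-s}ds\le(1+\delta)\frac{4\pi^2}{e^2}.$$
\end{proposition}

\begin{proof}
For $|\Re z|<1$, let
$$\chi(z)=\int_0^z(\pi w\cot\pi w-1)\,dw,\qquad \Phi(z)=\frac{\pi}{\sin\pi z}\,e^{\chi(z)}.$$
Then $\Phi(z)=1/z+O(z)$ near zero. The function $\chi$ is purely imaginary on the imaginary axis, and integrating $\chi'$ horizontally gives $\Re\chi(x+iy)=\pi x|y|+O(1)$ for $|x|\le3/4$. So $\Phi$ decays exponentially in this strip. Moreover, $\chi(1/2)=(\log2-1)/2$, and the derivative of $y\mapsto\Re\chi(1/2+iy)$ is $(\pi/2)\tanh\pi y$. Therefore
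$$|\Phi(iy)|^2=\frac{\pi^2}{\sinh^2\pi y},\qquad |\Phi(1/2+iy)|^4=\frac{4\pi^4}{e^2\cosh^2\pi y}.$$

Let $\phi_0(s)=(2\pi i)^{-1}\int_{\Re z=1/2}\Phi(z)e^{zs}dz$, which is real and smooth. Moving the contour to $\Re z=\pm3/4$, we see that $\eta_0=\phi_0-\one_+$ is $O(e^{-3|s|/4})$. Its Laplace transform is $\Phi(z)-1/z$, so its integral is zero. We apply Plancherel's formula on the line $\Re z=x$ and let $x$ decrease to $0$. Since $|\Phi(z)|^2-|z|^{-2}\ll(1+|z|^2)^{-1}$, we get
$$\int(\phi_0^2-\one_+)=\frac1{2\pi}\int\Big(\frac{\pi^2}{\sinh^2\pi y}-\frac1{y^2}\Big)dy=-1.$$
On the line $\Re z=1/2$, the same formula gives
$$\int(\phi_0*\phi_0)(s)^2e^{-s}ds=\frac1{2\pi}\int|\Phi(1/2+iy)|^4dy=\frac{4\pi^2}{e^2}.$$

Now take $\eta=\eta_0\one_{[-a,a]}+c_a\one_{[0,1]}$, where $c_a$ is chosen to make the integral vanish. When $a\to\infty$, $e^{|s|/2}(\eta-\eta_0)$ tends to zero in $L^1$ and in $L^2$. The two integrals in the statement then converge to those just computed (for the second one, use Young's inequality). It suffices to take $a$ large.
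\end{proof}

We will use the odd entire function
$$B(x)=\Big(\frac{\sin\pi x}{\pi}\Big)^2\Big(\sum_{n\ne0}\frac{\sgn n}{(x-n)^2}+\frac2x\Big)$$
and $J=B'/2$. By Theorem 6 of Vaaler \cite{Vaaler}, $J(x)\ll(1+|x|)^{-3}$, $\widehat J$ is supported in $[-1,1]$, and
$$\widehat J(u)=\pi u(1-u)\cot\pi u+u\qquad(0<u<1).$$
In particular, $\widehat J(u)=1+O(u)$ and $\widehat J(u)\ll(1-u)^2$ for $u\ge0$. The classical majorant of $|\sgn-B|$ is the Fej\'er kernel. We replace it by the following function.

\begin{proposition}\label{kernel}
For every large enough $R$, there is an even function $K\ge|\sgn-B|$ such that $K(x)\ll(1+x^2)^{-1}$, $\widehat K$ is supported in $|u|\le1+2a/R$, and
$$\widehat K(0)\le1-\frac{2-3\delta}R,\qquad \widehat K(u)=\frac1R(\phi*\phi)\big(R(1-u)\big)\quad\text{for }u\ge1/2.$$
\end{proposition}

\begin{proof}
Let $g_0(x)=\sin(\pi x)/(\pi x)$. For $x>0$, we have $1-B(x)=g_0(x)^2r(x)$, where
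$$r(x)=1-2x+\sum_{n\ge1}\frac{2x^2}{(x+n)^2}=x^2\int_0^\infty\big(v\coth(v/2)-2\big)e^{-xv}dv.$$
Since $0<v\coth(v/2)-2<\min(v,v^2/6)$, we have $0<r(x)<\min(1,1/(3x))$. Also $r(x)=1-2x+O(x^2)$. Hence, for an absolute $c>0$,
$$|\sgn x-B(x)|\le\frac{g_0(x)^2}{1+c|x|}.$$

Define $g$ by $\widehat g(u)=\phi(R(1/2-|u|))$. Then
$$d(x):=g(x)-g_0(x)=\frac2R\int\eta(s)\cos(\pi x-2\pi xs/R)\,ds\ll\min\Big(\frac{|x|}{R^2},\frac1{|x|}\Big),$$
because $\eta$ has integral zero and bounded variation. By the Cauchy--Schwarz inequality,
$$\frac{g_0(x)^2}{1+c|x|}\le g(x)^2+\frac{d(x)^2}{c|x|}\le g(x)^2+O\Big(\frac{R^{-3}}{1+x^2/R^2}\Big).$$
The even function $g_1(x)=g_0(x-1/4)^2+g_0(x+1/4)^2$ has order $(1+x^2)^{-1}$, and its Fourier transform is supported in $[-1,1]$. For a suitable constant $C$, we can thus take
$$K(x)=g(x)^2+CR^{-3}g_1(x/R).$$

The decay and the support are as announced, and
$$\widehat K(0)=1+\frac2R\int(\phi^2-\one_+)+O(R^{-2}).$$
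For $u\ge1/2$ we have $\widehat K(u)=(\widehat g*\widehat g)(u)$. This convolution involves $\widehat g(v)$ only for $v\ge-a/R$, where it is equal to $\phi(R(1/2-v))$ if $R>4a$. A change of variable gives the last formula.
\end{proof}

We can now bound $X$ from both sides. Let
$$w_\pm(u)=\mp i\widehat J(u)-\pi u\widehat K(u).$$
These functions are bounded, and $w_\pm(u)=\mp i+O(u)$, uniformly in $R$.

\begin{proposition}\label{explicit}
Let $R$ be large enough, $2\le y\le T$, and $u_n=\log n/\log y$. For $t\in[T,2T]$ different from the ordinates of the zeros,
$$\pm X(t)\le\frac\pi2\Big(1-\frac{2-3\delta}R\Big)\frac{\log T}{\log y}+\Re\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\frac{w_\pm(u_n)}{n^{1/2+it}}+O(1).$$
\end{proposition}

\begin{proof}
Let $F$ be real and $O((1+x^2)^{-1})$, with $\widehat F$ compactly supported, and let $F^*=\max_{|v|\le1/2}|F(-t+iv)|$. Under the Riemann hypothesis, Selberg's convolution formula (\cite{Tsang}, Lemma 5) and the explicit formula (\cite{GG}, Lemma 1) read
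$$\int\log\zeta(\tfrac12+i(t+x))F(x)dx=\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}\log n}\widehat F\Big(\frac{\log n}{2\pi}\Big)+O(F^*),$$
$$\pi\sum_\gamma F(\gamma-t)=\int F(x)\vartheta'(t+x)dx-\Re\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}}\widehat F\Big(\frac{\log n}{2\pi}\Big)+O(F^*).$$
Here $\gamma$ runs over the ordinates of the nontrivial zeros, with multiplicity.

Put $\Delta=(\log y)/2\pi$. We apply the first formula to $J_\Delta(x)=\Delta J(\Delta x)$ and the second one to $K(\Delta x)$. By the Phragm\'en--Lindel\"of principle, $J(z)$ and $K(z)$ are $O(e^{4\pi|\Im z|}|z|^{-2})$. So $F^*\ll y/t^2\ll1$ in both cases. Since $\vartheta'(t+x)=\frac12\log T+O(\log(2+|x|))$, we obtain
$$(X*J_\Delta)(t)=\Im\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\frac{\widehat J(u_n)}{n^{1/2+it}}+O(1),$$
$$\sum_\gamma K(\Delta(\gamma-t))=\widehat K(0)\frac{\log T}{\log y}-2\Re\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\frac{u_n\widehat K(u_n)}{n^{1/2+it}}+O(1).$$

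Extend $N$ as an odd function, so that $X=\pi N-\vartheta-\pi\sgn$. As $J$ is even, of integral one and $O((1+|x|)^{-3})$, we have $\vartheta-\vartheta*J_\Delta\ll1$. Since $\sgn*J=B$, it follows that
$$X(t)-(X*J_\Delta)(t)=\frac\pi2\sum_\gamma(\sgn-B)(\Delta(t-\gamma))+O(1).$$
We conclude by Proposition \ref{kernel}.
\end{proof}

\section{Weighted tail estimates and proof of the main theorem}

Let $\tau$ be uniform on $[T,T+H]$, and write $X=X(\tau)$ and $\theta=\log H/\log T$. Thus $\theta\le1$ and $\kappa=|k|/\theta$. The expectation in $\tau$ is denoted by $\E$. We write $\EE$ for the expectation obtained after replacing the $p^{-i\tau}$ by independent variables $\omega_p$, uniform on the unit circle.

A finite sum $D=\sum c(r)r^{-i\tau}$ over positive rationals has \emph{height} at most $Q$ if each $r$ which occurs can be written $n_1/n_2$ with $n_1n_2\le Q$. The height is submultiplicative. Two distinct such rationals have logarithms at distance at least $1/(2Q)$. So the mean value theorem of Montgomery and Vaughan \cite{MV} gives
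\begin{equation}\label{mv}
\E|D|^2=(1+O(Q/H))\,\EE|D|^2 .
\end{equation}

We call an integer $m$ \emph{admissible} if
$$m\ge m_0,\qquad m\ge k^8,\qquad 2^m\le H,$$
where $m_0\ge10$ is a sufficiently large integer depending only on $\delta$. For $j\ge2$, the $j$-th block is the set of primes in $(H^{1/(j+1)^4},H^{1/j^4}]$. The sum of $1/p$ over a block is bounded. Let $S_j$ be the sum of $p^{-1/2-i\tau}$ over the $j$-th block, let $e_j(z)=\sum_{l\le j}z^l/l!$, and put
$$P_m=\sum_{j\ge m}S_j,\qquad A_m=\prod_{j\ge m}e_j(-ikS_j),\qquad M_m=\EE\,e^{2k\Im P_m}.$$
The height of $A_m$ is at most $H^{1/m^2}$.

The quantity $M_m$ is the product of the Bessel functions $I_0(2k/\sqrt p)$ over $p\le H^{1/m^4}$. Since $1+x^2\le I_0(2x)\le e^{x^2}$, it is nonincreasing in $m$, and
\begin{equation}\label{Mm}
\log M_m=k^2\log\log H+O(k^2\log m+k^4).
\end{equation}
Under $\EE$, the powers of $S_j$ are orthogonal and $\EE|S_j|^{2l}\le C^ll!$. For admissible $m$ and $j\ge m$, the truncation therefore removes $O(k^22^{-j})$ from $\EE|e^{-ikS_j}|^2$, which is at least $1$. Hence
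\begin{equation}\label{Am}
M_m(1-O(k^22^{-m}))\le\EE|A_m|^2\le M_m.
\end{equation}
Finally, for all complex $z$,
\begin{equation}\label{taylor}
|e^{-z}e_j(z)-1|\le e^{2|z|}\frac{|z|^{j+1}}{(j+1)!}\le2^{-j}e^{4|z|}.
\end{equation}
For admissible $m$, it follows that on the event $\mathcal G_m=\{|S_j|\le j^{3/4}\text{ for all }j\ge m\}$,
\begin{equation}\label{good}
e^{2k\Im P_m}=(1+O(2^{-m/2}))|A_m|^2.
\end{equation}

We first show that the weight $|A_m|^2$ has little effect on the other sums over primes which we meet.

\begin{proposition}\label{moments}
Let $m$ be admissible and $L\ge1$. Let
$$Z=\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\frac{b(n)}{n^{1/2+i\tau}}$$
be a finite sum with $|b(n)|\le L$ and $\sum_p|b(p)|/p\le L$. There is an absolute $C$ such that for all integers $l\ge1$,
$$\EE\big[|A_m|^2|Z|^{2l}\big]\le M_m\big(C(1+k^2)L^2l\big)^l.$$
\end{proposition}

\begin{proof}
By \eqref{taylor},
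$$|e_j(z)|^2\le|e^z|^2\Big(1+3\cdot2^{-j}\sum_{\xi^4=1}e^{12\Re(\xi z)}\Big).$$
We multiply these inequalities over the nonempty blocks and expand. This bounds $|A_m|^2$ by a positive combination of weights $\exp(\Re\sum_p\beta_p\omega_p/\sqrt p)$ with $|\beta_p|\le14|k|$. Since $k^2\le m^{1/4}$, the expectation of this combination is at most
$$M_m\prod_{j\ge m}\big(1+12\cdot2^{-j}e^{O(k^2)}\big)\le2M_m.$$

Consider the probability measure obtained by normalizing one of these weights. The $\omega_p$ are still independent, and the law of $\omega_p$ is at total variation distance $O(|k|/\sqrt p)$ from the uniform law. Write $Z=\sum_pZ_p(\omega_p)$. Each $Z_p$ has mean zero under the uniform law, and it is bounded by $z_p=|b(p)|/\sqrt p+O(L/p)$. The mean of $Z$ is therefore $O(|k|\sum z_p/\sqrt p)=O(|k|L)$. By Hoeffding's inequality, the centered variable has $L^{2l}$ norm $O((l\sum z_p^2)^{1/2})=O(L\sqrt l)$. Summing over the weights gives the result.
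\end{proof}

Take $Z=S_j$ with $j\ge m-1$, and $l=10j$. The height of $A_mS_j^l$ is less than $H$. So \eqref{mv} and Markov's inequality give
\begin{equation}\label{block}
\E\big[|A_m|^2\one_{|S_j|>j^{3/4}}\big]\le M_m\big(O(j^{-1/4})\big)^{10j}\le M_m\,j^{-2j}.
\end{equation}

The next proposition is the central estimate. From now on, $\lambda=e^3/(2\pi^2)$.

\begin{proposition}\label{tail}
For admissible $m$,
$$\E\big[|A_m|^2\one_{\theta|X-\Im P_m|>\pi m/2}\big]\le M_m\big((1-7\delta)\lambda\,m\log m\big)^{-m}.$$
\end{proposition}

\begin{proof}
In this proof, $o(\cdot)$ refers to $m\to\infty$, uniformly in $k$, $H$ and $T$. We use Proposition \ref{explicit} with $R=\log m$ and $y=H^{1/m}\ge2$. We fix one of the two signs and write $w=w_\pm$. The proper prime powers with $u_n>1/2$ contribute $O(1)$. Hence
\begin{equation}\label{split}
\pm\theta(X-\Im P_m)\le\frac{\pi m}2-\Big(1-\frac{3\delta}2\Big)\frac{\pi m}R+|Z|+|Y|+O(1),
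\end{equation}
where
$$Z=\sum_{2\le n\le\sqrt y}\frac{\Lambda(n)}{\log n}\frac{w(u_n)}{n^{1/2+i\tau}}\pm iP_m,\qquad Y=\Re\sum_{p>\sqrt y}\frac{w(u_p)}{p^{1/2+i\tau}}.$$
It is enough to estimate the weight of the events $|Z|>m/R^2$ and
\begin{equation}\label{Ybig}
|Y|>(1-2\delta)\pi m/R.
\end{equation}

Since $w(u)=\mp i+O(u)$, Proposition \ref{moments} applies to $Z$ with $L\ll R$. We take $l=\lfloor3m/2\rfloor$, so that $A_mZ^l$ has height at most $H$. The weight of the first event is then
$$\ll M_m\big(O(m^{-3/4}R^6)\big)^l=M_m\,m^{-(9/8+o(1))m},$$
which is negligible.

If $y<m$, the primes in $Y$ are $O(m)$. Then $Y\ll\sqrt m$, and \eqref{Ybig} is impossible. We can thus assume $\log y\ge R$.

We cover the range $(1/2,1+2a/R]$ of $u_p$ by at most $R^2$ consecutive intervals of length $R^{-2}$, with right endpoints $\alpha_j$. Accordingly we write $Y=\sum_j\sigma_jY_j$, where $\sigma_j^2$ is the sum of $|w(u_p)|^2/(2p)$ over the $j$-th interval. Indices with $\sigma_j=0$ are discarded. Under $\EE$, the variables $Y_j$ and $A_m$ are independent, and
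\begin{equation}\label{subg}
\EE\,e^{xY_j}\le e^{x^2/2}\qquad(x\in\mathbb R).
\end{equation}
Define $v$ by
$$e^{v+1}=\frac{(1-2\delta)^2}{1+2\delta}\,\lambda mR,$$
so that $v\sim R$. We claim that
\begin{equation}\label{variance}
\sum_j\frac{\sigma_j^2e^{v\alpha_j}}{\alpha_j}\le(1+2\delta)\frac{2\pi^4e^{v-2}}{R^3}=(1-2\delta)^2\frac{\pi^2m}{R^2}.
\end{equation}
Indeed, put $s_p=R(1-u_p)\in[-2a,R/2)$. By Proposition \ref{kernel} and the bound on $\widehat J$, the left-hand side is
$$(1+o(1))\frac{e^v}{2R^3}\sum_p\frac Rp\Big(\pi^2u_p\,(\phi*\phi)(s_p)^2+O(s_p^4/R^2)\Big)e^{-vs_p/R}.$$
By the prime number theorem, the sum of $R/p$ over the primes with $s_p$ in an interval $I\subset[-2a,R/2)$ is $\int_I(1-s/R)^{-1}ds+O(R/\log^2y)$. This error is $O(1/R)$. As $\phi*\phi$ is continuous and $O(1+|s|)$, the sum over $p$ tends to $\pi^2\int(\phi*\phi)^2e^{-s}ds$. So \eqref{variance} follows from Proposition \ref{profile}.

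Suppose that \eqref{Ybig} holds. By \eqref{variance} and the Cauchy--Schwarz inequality,
$$\sum_j\alpha_jY_j^2e^{-v\alpha_j}>m.$$
We take the integer parts of the numbers $Y_j^2e^{-v\alpha_j}$, and decrease them one unit at a time if necessary. This gives integers $n_j$ such that
\begin{equation}\label{degrees}
0\le n_j\le Y_j^2e^{-v\alpha_j},\qquad m-3R^2\le\sum_j\alpha_jn_j\le m-1.
\end{equation}
Since $1/2<\alpha_j\le1+O(1/R)$, we have $m-o(m)\le\sum n_j\le2m$.

Let $\He_n$ be the monic Hermite polynomials, defined by $\sum\He_n(x)z^n/n!=e^{zx-z^2/2}$. For $\mathbf n=(n_j)$, set
$$F_{\mathbf n}=\prod_{j:\,n_j\ge1}(e/n_j)^{n_j}\He_{n_j}(Y_j)^2.$$
The zeros of $\He_n$ are symmetric and lie in $[-2\sqrt n,2\sqrt n]$. So $\He_n(x)^2\ge(x^2-4n)^n$ when $x^2\ge4n$. For the integers in \eqref{degrees}, we deduce
\begin{equation}\label{Flarge}
F_{\mathbf n}\ge\prod_j\big(e(e^{v\alpha_j}-4)\big)^{n_j}\ge e^{(v+1)m-o(m)}.
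\end{equation}

On the other hand, \eqref{subg} gives $\EE|e^{zY_j-z^2/2}|^2\le e^{|z|^2}$ for complex $z$. By Cauchy's formula on the circle $|z|=\sqrt n$, for $n\ge1$,
$$(e/n)^n\,\EE\He_n(Y_j)^2\le\big(n!\,(e/n)^n\big)^2\le e^2n.$$
Let $\mathbf n$ be any deterministic family with $\sum\alpha_jn_j\le m-1$. The height of $A_m\prod\He_{n_j}(Y_j)$ is at most $H^{1/m^2}y^{m-1}\le H$. By \eqref{mv}, \eqref{Am} and independence,
$$\E\big[|A_m|^2F_{\mathbf n}\big]\ll M_m(2e^2m)^{R^2}=M_me^{o(m)}.$$
There are at most $(2m+1)^{R^2}=e^{o(m)}$ such families. Summing over them and using \eqref{Flarge}, we find that the weight of \eqref{Ybig} is at most $M_me^{-(v+1)m+o(m)}$. Since $(1-2\delta)^2/(1+2\delta)\ge1-6\delta$, this completes the proof.
\end{proof}

We now pass from the weight $|A_m|^2$ to the weight $e^{2kX}$, by letting $m$ increase. Let
$$\Omega_m=\mathcal G_m\cap\{\theta|X-\Im P_m|\le\pi m/2\}.$$
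On this event, $|2kX-2k\Im P_m|\le\pi\kappa m$.

\begin{proposition}\label{iterate}
For admissible $m$, we have $\E[|A_m|^2\one_{\Omega_m^c}]\ll M_mm^{-m}$ and
$$\E\big[e^{2kX}\one_{\Omega_m^c}\big]\le M_m\,e^{\pi\kappa}\sum_{j\ge m}\Big(\frac{e^{\pi\kappa}}{(1-8\delta)\lambda\,j\log j}\Big)^j.$$
\end{proposition}

\begin{proof}
The first bound follows from \eqref{block} and Proposition \ref{tail}.

Let $m_1=\lfloor\log H/\log2\rfloor$ be the largest admissible integer. The blocks with $j\ge m_1$ are empty. In \eqref{split} at level $m_1$ we have $y\le4$, so $Z$ and $Y$ are bounded. Thus $\Omega_{m_1}$ holds almost surely. Up to a null set, $\Omega_m^c$ is then covered by the events $\Omega_{j+1}\setminus\Omega_j$ for $m\le j<m_1$.

On such an event, $e^{2kX}\le e^{\pi\kappa(j+1)}e^{2k\Im P_{j+1}}$. If $|S_j|>j^{3/4}$, we bound the last exponential by $2|A_{j+1}|^2$ and use \eqref{block}. Otherwise $\mathcal G_j$ holds and $\theta|X-\Im P_j|>\pi j/2$. We then bound it by $2e^{2j^{7/8}}|A_j|^2$ and use Proposition \ref{tail}. Since $M_{j+1}\le M_j\le M_m$, the contribution of the event is at most
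$$2M_me^{\pi\kappa(j+1)}\Big(j^{-2j}+e^{2j^{7/8}}\big((1-7\delta)\lambda\,j\log j\big)^{-j}\Big).$$
This is sufficient if $m_0$ is large.
\end{proof}

The first part of the theorem comes from an estimate of this series.

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $m=\max(m_0,\lceil\kappa^8\rceil)$. If $2^m>H$, the classical bound $X\ll\log T$ gives $kX\ll\kappa m$. We also have $k^2\log\log H\ll\kappa^2\log m$. So $\mathcal E\ll1+\kappa^9$, which is sufficient.

Otherwise $m$ is admissible. By \eqref{mv}, \eqref{Am} and Proposition \ref{iterate}, $\E[|A_m|^2\one_{\Omega_m}]\asymp M_m$. On $\Omega_m$, \eqref{good} gives $e^{2kX}=|A_m|^2e^{O(1+\kappa m)}$. With \eqref{Mm}, we deduce
$$-O(1+\kappa^9)\le\mathcal E\le O(1+\kappa^9)+\log(1+\Sigma),$$
where $\Sigma$ is the series in Proposition \ref{iterate}.

This series is bounded when $\kappa$ is bounded, so we can assume that $\kappa$ is large. The terms with $j\le j_0=e^{(1-\delta)\pi\kappa}$ have a sum at most $j_0e^{\pi\kappa j_0}$, whose logarithm is $o(e^{\pi\kappa}/\kappa)$. The other terms have a sum at most
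$$\sum_{j\ge1}(x/j)^j\le2xe^{x/e}+1,\qquad\text{where } x=\frac{e^{\pi\kappa}}{(1-8\delta)(1-\delta)\lambda\pi\kappa}.$$
Since $1/(e\lambda\pi)=2\pi e^{-4}$, it remains to choose $\delta$ small in terms of $\varepsilon$.
\end{proof}

For the second part, we expand the exponential around the weight $|A_m|^2$.

\begin{proof}[Proof of Theorem \ref{main} (b)]
We fix $\delta=1/20$ and $m=m_0$. By (a), we can assume that $\kappa>0$ is small and that $H$ is large. Put
$$\rho=\kappa^2+H^{-1/2},\qquad M=(\log H)^{k^2},\qquad W=X-\Im P_m.$$
We first prove that
\begin{equation}\label{three}
\begin{gathered}
\E|A_m|^2=M(1+O(\rho)),\\
\E\big[|A_m|^2k^2W^2\big]\ll\rho M,\qquad \E\big[|A_m|^2kW\big]\ll\rho M.
\end{gathered}
\end{equation}
The first estimate follows from \eqref{mv}, \eqref{Mm} and \eqref{Am}.

For the second one, we use Proposition \ref{explicit} with $y=H^{1/m}$ and $R=\log m$. It gives $|W|\le O(1/\theta)+|Z_+|+|Z_-|$, where the sums $Z_\pm$ have height at most $y^2$ and satisfy the assumptions of Proposition \ref{moments} with $L\ll1$. We apply that proposition with $l=1$.

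For the third estimate, write $A_m=\sum_{n\le Q}c(n)n^{-i\tau}$ with $Q=H^{1/100}$. The support of $c$ is closed under taking divisors. On this support, $c(n)$ is the product of the $(-ik/\sqrt p)^l/l!$ over the prime powers $p^l$ exactly dividing $n$. So $|c(n)|\le1$ and $|c(pn)|\le|k|p^{-1/2}|c(n)|$.

Let $r$ be a ratio of two positive integers not exceeding $Q$. We integrate $r^{s-1/2}\log\zeta(s)$ around the rectangle $1/2\le\Re s\le2$, $T\le\Im s\le T+H$. On the horizontal sides, the integral of $|\log\zeta|$ is $O(\log T)$, by Theorem 9.6 (B) of \cite{Tit}. On the right side, we integrate the Dirichlet series termwise, using $|\log(r/n)|\ge1/(2Q)$ for $n\ne r$. We get
$$\E\big[r^{i\tau}\log\zeta(1/2+i\tau)\big]=\frac{\Lambda(r)}{\sqrt r\log r}+O\Big(\frac{Q^3\log T}H\Big),$$
where the main term is present only if $r$ is a prime power. Direct integration gives the corresponding formula for $P_m$. After subtraction, the primes up to $H^{1/m^4}$ cancel, and the larger primes do not occur in $A_m$. Hence
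$$\big|\E[|A_m|^2W]\big|\le\sum_p\sum_{l\ge2}p^{-l/2}\sum_n|c(n)c(p^ln)|+O\Big(\frac{Q^5\log T}H\Big).$$
The triple sum is $O(k^2M)$. Since $|k|\log T=\kappa\log H$, this proves \eqref{three}.

Now let $m'=\min(m_1,\lceil6\log(1/\kappa)\rceil)$, with $m_1$ as in the proof of Proposition \ref{iterate}. This integer is admissible, and $2^{-m'/2}\ll\rho$. Let
$$\Omega'=\{|S_j|\le\kappa^{-1/2}\text{ for }m\le j<m'\},\qquad \Omega=\Omega'\cap\Omega_{m'}.$$
By Proposition \ref{moments} with $l=3$,
$$\E\big[(|A_m|^2+|A_{m'}|^2)\one_{(\Omega')^c}\big]\ll m'\kappa^3M\ll\rho M.$$
On $\Omega'$ we have $|A_m|\asymp|A_{m'}|$, because $m'\kappa^{1/2}\ll1$. On $\Omega_{m'}$ we have $e^{2kX}\ll|A_{m'}|^2$. Together with Proposition \ref{iterate} at level $m'$, these bounds give
\begin{equation}\label{outside}
\E\big[(|A_m|^2+e^{2kX})\one_{\Omega^c}\big]\ll\rho M.
\end{equation}

On $\Omega$, we have $kW\ll\kappa m'+\kappa^{1/2}m'\ll1$. Moreover, \eqref{good} at level $m'$ and the first inequality in \eqref{taylor} give $e^{2k\Im P_m}=(1+O(\rho))|A_m|^2$. Therefore, on this event,
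$$e^{2kX}=|A_m|^2\big(1+2kW+O(k^2W^2+\rho)\big).$$
We integrate over $\Omega$. By \eqref{three}, \eqref{outside} and the inequality $2|kW|\le1+k^2W^2$, the restriction to $\Omega$ can be removed on both sides with an error $O(\rho M)$. Then \eqref{three} yields $\E e^{2kX}=M(1+O(\rho))$.
\end{proof}

\section{Sharpness of the constants in the matrix model}

Consider $N$ points $e^{ix_j}$ on the unit circle, with $0<x_j\le2\pi$. The integer $N$ plays the role of $\log T$. The analogue of $X$ is the argument of the characteristic polynomial at $1$, namely $\mathcal X=\frac12\sum_j(x_j-\pi)$.

The sums over primes are replaced by the power sums $p_l=\sum_je^{ilx_j}$. We give degree $l$ to both $p_l$ and $\overline{p_l}$. The analogue of \eqref{mv} is then that polynomials of degree at most $N$ in these variables have about the same mean square as for the eigenvalues of a Haar unitary matrix. The following result concerns only this model: it is not a lower bound for $\nu_k(T)$.

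\begin{proposition}\label{sharp}
Let $0<\varepsilon<1/4$. For every large enough $k$, there are an integer $N\ge e^{\pi k}/(10\varepsilon)$ and a random configuration of $N$ points on the unit circle such that
$$\big|\E|D|^2-\E_{\rm Haar}|D|^2\big|\le N^{-1}\,\E_{\rm Haar}|D|^2$$
for every polynomial $D$ of degree at most $N$, and
$$\E\,e^{2k\mathcal X}\ge N^{k^2}\exp\Big(\Big(\frac{2\pi}{e^4}-\varepsilon\Big)\frac{e^{\pi k}}k\Big).$$
\end{proposition}

\begin{proof}
Here the implied constants depend on $\varepsilon$, and $k\to\infty$.

Under the Haar measure, the variables $\sqrt{2/l}\,\Re p_l$ and $\sqrt{2/l}\,\Im p_l$ have the moments of independent standard Gaussians up to degree $2N$. This follows from Theorem 2.1 of \cite{DE} and rotation invariance. Products of normalized Hermite polynomials in these variables thus give an orthonormal basis of the polynomials of degree at most $N$.

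For a fixed configuration, let $\mathcal K\ge1$ be the sum of the squares of the elements of this basis. At this configuration, $|D|^2\le\mathcal K\,\E_{\rm Haar}|D|^2$. We choose the configuration with probability $1/(N\mathcal K)$, and a Haar configuration otherwise. This gives the first property. By Mehler's formula, $\sum_n r^n\He_n(x)^2/n!\le(1-r^2)^{-1/2}e^{rx^2}$ for $0<r<1$. Taking $r=e^{-2\varepsilon l}$, we deduce
\begin{equation}\label{christoffel}
\log\mathcal K\le2\varepsilon N+2\|p\|^2+O(1),\qquad \|p\|^2:=\sum_{l\ge1}\frac{e^{-2\varepsilon l}|p_l|^2}l.
\end{equation}
It remains to find a configuration for which $\mathcal X$ is large and $\|p\|$ is small.

Let $f$ be the $2\pi$-periodization of the logistic density
$$f_0(x)=\frac{\pi}{4\varepsilon\cosh^2(\pi x/2\varepsilon)}.$$
Then $\int_0^{2\pi}f(x)\cos(jx)\,dx=j\varepsilon/\sinh j\varepsilon$. Since $f\ge f_0$,
$$\mathcal H:=-\int_0^{2\pi}f\log f\le-\int_{\mathbb R}f_0\log f_0=2+\log(\varepsilon/\pi).$$
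Write $\log f(x)=b_0+2\sum_{j\ge1}b_j\cos jx$, and let
$$\psi(x)=-\sum_{j\ge1}\frac{b_j\sin jx}{\sinh j\varepsilon}.$$
As $\log f$ is real analytic, $\psi$ is analytic in a strip $|\Im x|\le\varepsilon'$ with $\varepsilon<\varepsilon'<2\varepsilon$. By construction,
$$|e^{i\psi(x+i\varepsilon)}|^2=e^{-b_0}f(x),\qquad 2\varepsilon\psi'(0)=b_0+\mathcal H.$$

Put $h(x)=nx+\psi(x)$, where the integer $n$ is chosen so that $v=2\varepsilon h'(0)$ lies in $[\pi k-2-2\varepsilon,\pi k-2]$. Then
\begin{equation}\label{L2}
\frac1{2\pi}\int_0^{2\pi}|e^{ih(x+i\varepsilon)}|^2dx=\frac{e^{\mathcal H-v}}{2\pi}\le\frac{\varepsilon e^{2-v}}{2\pi^2}.
\end{equation}
We take $N=\lceil\pi^2e^{v-2}/\varepsilon\rceil$, which satisfies the required lower bound, and $m=N/h'(0)=2\varepsilon N/v$. Notice that $N\asymp e^{2\varepsilon n}$. So $Ne^{-\varepsilon'n}\ll N^{1/2-c}$ for some $c\in(0,1/2)$.

For large $k$, the function $h$ is increasing. Let $\mu$ be the measure with mass $N/h'(x)$ at each of the $n$ points $x\in(0,2\pi]$ where $h(x)\in2\pi\mathbb Z$. Its mass at $2\pi$ is $m$. Since $h$ is odd, the other atoms are symmetric about $\pi$. Thus $\frac12\int(x-\pi)d\mu=\pi m/2$. By Poisson summation,
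$$\int e^{-ilx}d\mu(x)=N\sum_{q\in\mathbb Z}c_{q,l},\qquad c_{q,l}=\frac1{2\pi}\int_0^{2\pi}e^{iqh(x)-ilx}dx.$$

Moving the contour to $\Im x=\pm\varepsilon'$ gives $|c_{q,l}|\le(O(e^{-\varepsilon'n}))^{|q|}$ when $q<0\le l$, and also when $q>0=l$. In particular, the total mass of $\mu$ is $N+O(N^{1/2-c})$. As $n\ll\log N$, we can change the masses by a total amount $O(N^{1/2-c})$ so that they become integers with sum $N$. These integers are the multiplicities of our configuration, for which
$$\mathcal X=\pi m/2+O(N^{1/2}).$$

The rounding and the terms with $q<0$ change $\|p\|$ by $O(N^{1/2-c})=o(\sqrt m)$. The term $q=0$ vanishes for $l\ge1$. By Parseval's formula on $\Im x=\varepsilon$, the terms with $q\ge2$ change $\|p\|$ by $O(Ne^{-2\varepsilon n})=O(1)$. Finally, $e^{-\varepsilon l}c_{1,l}=e^{-\varepsilon n}d_{l-n}$, where the $d_j$ are the Fourier coefficients of the fixed smooth function $e^{i\psi(x+i\varepsilon)}$. Since $n/l\le1+|l-n|$, dominated convergence and \eqref{L2} give
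$$N^2\sum_{l\ge1}\frac{e^{-2\varepsilon l}|c_{1,l}|^2}l\le(1+o(1))\frac{N^2}n\,\frac{\varepsilon e^{2-v}}{2\pi^2}=(1+o(1))\frac m2.$$

By \eqref{christoffel}, $\log\mathcal K\le m(v+1+o(1))$. Consequently,
$$\log\E e^{2k\mathcal X}\ge m(\pi k-v-1-o(1))\ge(1-o(1))m\ge(e^{-2\varepsilon}-o(1))\frac{2\pi}{e^4}\frac{e^{\pi k}}k.$$
The term $k^2\log N\ll k^3$ is negligible, and the proposition follows.
\end{proof}

\end{document}
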